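\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Go}{G^{(0)}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ob}{\mathrm{ob}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Short proofs for ideals of \'etale groupoid $C^*$-algebras]
{Short proofs of two theorems on ideals in $C^*$-algebras of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

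\begin{abstract}
We give short proofs, in the original generality, of the two main theorems of
Brix, Carlsen and Sims on ideals in the reduced $C^*$-algebra of a locally
compact Hausdorff \'etale groupoid. Their parametrisation of ideals by triples
comes from the ideal correspondence for a single restriction map. Their
obstruction theorem comes from a pointwise statement that holds for every such
groupoid: an ideal that meets the diagonal trivially vanishes at each jointly
effective unit. The proof of this statement uses one approximation, one cut-off
function and one inequality.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give direct proofs of two theorems of Brix, Carlsen and Sims
\cite{BCS} about ideals in the reduced $C^*$-algebra of a locally compact
Hausdorff \'etale groupoid $G$. Both theorems compare arbitrary ideals with
the \emph{dynamical} ones, which are generated by the functions on an open
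invariant set of units. At the opposite extreme lie the \emph{purely
non-dynamical} ideals, which contain no nonzero element of the diagonal
$C_0(\Go)$.

The first theorem descends from work of an Huef and Raeburn \cite{aHR} on
Cuntz--Krieger algebras and of Hong and Szyma\'nski \cite{HS} on graph algebras.
When $G$ is inner-exact, each ideal has a best dynamical approximation from
below and another from above. It is determined by these two together with a
purely non-dynamical ideal of their quotient
\cite[Lemma~3.4 and Theorem~3.7]{BCS}. The original proof verifies injectivity
and surjectivity of this parametrisation separately, and relies on a lemma of
B\"onicke and Li \cite[Lemma~3.6]{BL} about the conditional expectation.
Dynamical ideals have since been studied in other settings \cite{CD,vWW}.

The second theorem extends a result of Ara and Lolk \cite[Theorem~7.12]{AL} on
partial actions. If $G$ is jointly effective where it is effective, and one
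particular sequence is exact, then every purely non-dynamical ideal lies in an
explicit dynamical ideal, the \emph{obstruction ideal}
\cite[Theorem~4.12]{BCS}. This has the harder proof of the two. The only one
we know of is the original, which follows Ara and Lolk and the earlier pattern
of \cite[Section~2]{ELQ}. It passes to a positive element, maximises its
conditional expectation over the effective units, and localises near the
maximum. It then splits an approximant into pieces supported on bisections,
builds a cut-off function for each piece, and establishes two norm estimates
for the product of the cut-offs.

Here we treat elements of $C^*_r(G)$ as functions on $G$ throughout, and ask
only where an ideal vanishes. With this point of view, the first theorem is the
usual correspondence between the ideals of a quotient and the ideals containing
the kernel (Theorem~\ref{thm:triples}). For the second, joint effectiveness at
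$x$ implies that the units fixed by a compact set of nontrivial isotropy never
form a neighbourhood of $x$ (Lemma~\ref{lem:compact}). A single cut-off at a
nearby unit then shows that purely non-dynamical ideals vanish at $x$
(Proposition~\ref{prop:vanish}). The obstruction theorem follows at once
(Theorem~\ref{thm:obstruction}). We need no positive elements, states,
conditional expectations, maximum points or partitions of unity. We also include
the minimality of the obstruction ideal (Corollary~\ref{cor:minimal}), for which
we keep the argument of \cite{BCS}. No result of \cite{BCS} is assumed.

The ingredients have a long history. Bounding the values of a function at units
by its norm in a representation goes back to Renault
\cite[Section~II.4]{Renault}. Archbold and Spielberg \cite{AS} gave a short
unit-by-unit argument for topologically free actions, using extensions of
states; see \cite[Section~4.5]{CN} for groupoids. Cutting a compactly supported
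function down exactly into the diagonal is the device used for effective
groupoids in \cite[Section~10.2]{Sims} and recently by Komura
\cite[Lemma~1.6.4]{Komura}. These are the closest arguments to ours. They assume
a freeness condition on the whole system, which in the present setting can fail
both for $G$ and for its reduction to the effective units
(Section~\ref{sec:cycles}). Our contribution is to run the exact cut-off at one
jointly effective unit, and to see that nothing more is required.

\smallskip

Section~\ref{sec:prelims} fixes notation and collects the elementary facts that
we use. Section~\ref{sec:sandwich} contains the sandwiching lemma and the
parametrisation, and Section~\ref{sec:obstruction} treats the obstruction ideal.
We close in Section~\ref{sec:examples} with two examples that illustrate the
role of joint effectiveness.

\section{Preliminaries}\label{sec:prelims}

\subsection{Hausdorff \'etale groupoids}
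Throughout, $G$ is a locally compact Hausdorff \'etale groupoid, possibly empty,
with range and source maps $r$ and $s$. We make no countability assumption. Our
general reference is \cite{Sims}. The unit space $\Go$ is clopen, the fibres
$G_x=s^{-1}(x)$ and $G^x=r^{-1}(x)$ are closed and discrete, the open bisections
form a base, and products of open sets are open. The isotropy
$\Iso(G)=\{\gamma: r(\gamma)=s(\gamma)\}$ is closed, and we write
$\Iso(G)^\circ$ for its interior. A set $Y\subseteq\Go$ is \emph{invariant} if
$s^{-1}(Y)=r^{-1}(Y)$, and this subgroupoid is then denoted $G|_Y$.

\subsection{The reduced $C^*$-algebra as a space of functions}
\label{sec:functions}
The operations on $C_c(G)$ are
\begin{equation}\label{eq:operations}
 (fa)(\gamma)=\sum_{\alpha\in G^{r(\gamma)}}f(\alpha)\,a(\alpha^{-1}\gamma)
 \qquad\text{and}\qquad
 a^*(\gamma)=\overline{a(\gamma^{-1})}.
\end{equation}
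For $x\in\Go$, the regular representation $\lambda_x$ sends $f$ to the operator
on $\ell^2(G_x)$ with matrix $(f(\alpha\beta^{-1}))_{\alpha,\beta\in G_x}$.
Completing $C_c(G)$ in the norm $\|f\|=\sup_x\|\lambda_x(f)\|$ gives $C^*_r(G)$.
The closure of $C_c(\Go)$ is the \emph{diagonal} $D=C_0(\Go)$.

Since $\|f\|_\infty\le\|f\|$, the identity map of $C_c(G)$ extends to a linear
contraction $j\colon C^*_r(G)\to C_0(G)$; compare
\cite[Proposition~II.4.2]{Renault}. By continuity, $\lambda_x(a)$ has matrix
entries $j(a)(\alpha\beta^{-1})$ for all $a\in C^*_r(G)$, so $j$ is injective.
We identify $a$ with the function $j(a)$. Again by continuity,
\eqref{eq:operations} holds for $f\in C_c(G)$ and $a\in C^*_r(G)$.

Ideals are always closed and two-sided. Let $U\subseteq\Go$ be open and
invariant. The operator $\lambda_x(f)$ depends only on the values of $f$ on
whichever of $G|_U$ and $G|_{\Go\setminus U}$ contains $x$. So extension by zero
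and restriction of functions give $^*$-homomorphisms
\begin{equation}\label{eq:sequence}
 0\longrightarrow C^*_r(G|_U)\xrightarrow{\ \iota_U\ }C^*_r(G)
 \xrightarrow{\ \pi_U\ }C^*_r(G|_{\Go\setminus U})\longrightarrow 0 ,
\end{equation}
with $\iota_U$ isometric and, by Tietze's theorem, $\pi_U$ surjective; compare
\cite[Proposition~10.3.2]{Sims}. The image $I_U$ of $\iota_U$ is the closure of
$C_c(G|_U)$, and its elements vanish off $G|_U$. It is an ideal, and it is
generated by $C_0(U)$ because each $f\in C_c(G|_U)$ satisfies $f=fh$ for some
$h\in C_c(U)$.

We call $G$ \emph{exact at $U$} if \eqref{eq:sequence} is exact. As $\pi_U$ is
restriction of functions, this means precisely that
\begin{equation}\label{eq:exact}
 I_U=\{a\in C^*_r(G): a\text{ vanishes off }G|_U\}.
\end{equation}
The groupoid is \emph{inner-exact} if it is exact at every open invariant set.

The \emph{support} $\supp(I)$ of an ideal $I$ is the set of $\gamma\in G$ such
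that $a(\gamma)\ne0$ for some $a\in I$. For instance, $\supp(I_U)=G|_U$. We
define open sets $U_I\subseteq V_I\subseteq\Go$ by
\[
 I\cap D=C_0(U_I)\qquad\text{and}\qquad V_I=\supp(I)\cap\Go .
\]
The following standard computation also appears in
\cite[Lemmas~2.1 and~3.4]{BCS}.

\begin{lemma}\label{lem:invariant}
For every ideal $I$ of $C^*_r(G)$, the sets $U_I$ and $V_I$ are invariant, and
$\supp(I)=G|_{V_I}$.
\end{lemma}

\begin{proof}
Given $\gamma\in G$, choose $u\in C_c(G)$ supported in an open bisection with
$u(\gamma)=1$. For $d\in I\cap D$, the element $udu^*\in I\cap D$ takes the value
$d(s(\gamma))$ at $r(\gamma)$. So $U_I$ is invariant. For $a\in I$ we have
$(ua)(\gamma)=a(s(\gamma))$ and $(u^*a)(s(\gamma))=a(\gamma)$. So
$\supp(I)=s^{-1}(V_I)$. Since $I=I^*$, this set is closed under inversion, and
therefore equals $r^{-1}(V_I)$ as well.
\end{proof}

\section{The sandwiching lemma and the parametrisation of ideals}
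\label{sec:sandwich}

We use the terminology of \cite{BCS}.

\begin{definition}
An ideal $I$ of $C^*_r(G)$ is \emph{dynamical} if $I=I_U$ for some open invariant
set $U$; by Lemma~\ref{lem:invariant}, this is the same as being generated by
$I\cap D$. It is \emph{purely non-dynamical} if $I\cap D=\{0\}$, that is,
$U_I=\varnothing$. It has \emph{full support} if $\supp(I)=G$, that is,
$V_I=\Go$.
\end{definition}

We phrase the sandwiching lemma \cite[Lemma~3.4]{BCS} as two equivalences. The
first is an instance of the Galois connection between restriction and induction
of ideals studied in \cite{KM}.

\begin{lemma}[Sandwiching]\label{lem:sandwich}
Let $I$ be an ideal of $C^*_r(G)$, and let $W\subseteq\Go$ be open and invariant.
\begin{enumerate}
\item We have $I_W\subseteq I$ if and only if $W\subseteq U_I$.
\item If $G$ is exact at $W$, then $I\subseteq I_W$ if and only if
$V_I\subseteq W$.
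\end{enumerate}
Thus if $G$ is inner-exact, then $I_{U_I}$ is the largest dynamical ideal inside
$I$, and $I_{V_I}$ is the smallest one containing $I$.
\end{lemma}

\begin{proof}
Part~(1) holds because $C_0(W)$ generates $I_W$. Part~(2) follows from
\eqref{eq:exact} and $\supp(I)=G|_{V_I}$.
\end{proof}

Write $\T(G)$ for the set of triples $(U,V,J)$ in which $U\subseteq V$ are open
invariant subsets of $\Go$, and $J$ is an ideal of $C^*_r(G|_{V\setminus U})$
that is purely non-dynamical and has full support. Let
$\iota_{V\setminus U}\colon C^*_r(G|_{V\setminus U})\to
C^*_r(G|_{\Go\setminus U})$ be extension by zero.

\begin{theorem}[{\cite[Theorem~3.7]{BCS}}]\label{thm:triples}
Let $G$ be an inner-exact locally compact Hausdorff \'etale groupoid. Then
\[
 \Theta(U,V,J)=\pi_U^{-1}(\iota_{V\setminus U}(J))
\]
defines a bijection from $\T(G)$ onto the set of ideals of $C^*_r(G)$. The triple
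corresponding to $I$ is $(U_I,V_I,J)$, where $J$ consists of the restrictions of
the elements of $I$ to $G|_{V_I\setminus U_I}$.
\end{theorem}

\begin{proof}
Fix open invariant sets $U\subseteq V$. Restriction of functions is a surjective
$^*$-homomorphism
\[
 \rho\colon I_V\cong C^*_r(G|_V)\longrightarrow C^*_r(G|_{V\setminus U}),
\]
and its kernel is $I_U$ by \eqref{eq:exact}. An ideal of $I_V$ is an ideal of
$C^*_r(G)$. So $J\mapsto\rho^{-1}(J)$ is a bijection, with inverse
$I\mapsto\rho(I)$, from the ideals of $C^*_r(G|_{V\setminus U})$ onto the ideals
$I$ of $C^*_r(G)$ with $I_U\subseteq I\subseteq I_V$. Moreover
$\rho^{-1}(J)=\pi_U^{-1}(\iota_{V\setminus U}(J))$: by \eqref{eq:exact} for $V$,
each side consists of the elements that vanish off $G|_V$ and restrict on
$G|_{V\setminus U}$ to an element of $J$.

Let $I=\rho^{-1}(J)$, so that $U\subseteq U_I\subseteq V_I\subseteq V$. We have
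$J=\rho(I)$. Since $\rho$ maps $C_0(V)$ onto $C_0(V\setminus U)$, we also have
$J\cap C_0(V\setminus U)=\rho(I\cap C_0(V))$. These two equalities give
\[
 V_J=V_I\setminus U\qquad\text{and}\qquad U_J=U_I\setminus U .
\]
Hence $(U,V,J)\in\T(G)$ if and only if $(U_I,V_I)=(U,V)$. By
Lemma~\ref{lem:sandwich}, every ideal with $(U_I,V_I)=(U,V)$ lies between $I_U$
and $I_V$, so $\Theta(U,V,\cdot)$ is a bijection onto the set of these ideals. As
$(U,V)$ varies, these sets partition the ideals of $C^*_r(G)$.
\end{proof}

\section{Joint effectiveness at a unit and the obstruction ideal}
\label{sec:obstruction}

This section is independent of Theorem~\ref{thm:triples}. We begin with the
definitions from \cite[Section~4]{BCS}.

\begin{definition}
Let $x\in\Go$. The groupoid $G$ is \emph{effective at $x$} if
$G_x\cap\Iso(G)^\circ=\{x\}$. It is \emph{jointly effective at $x$} if, whenever
$B_1,\dots,B_n\subseteq G\setminus\Go$ are open bisections that each meet
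$G_x\cap\Iso(G)$, some $y\in\bigcap_i s(B_i)$ satisfies $r(B_iy)\ne y$ for all
$i$. Here $B_iy$ is the element of $B_i$ with source $y$. Finally, $G$ is
\emph{jointly effective where it is effective} if the first condition implies
the second at every unit.
\end{definition}

The units at which $G$ is not effective form the open set
\[
 O=s(\Iso(G)^\circ\setminus\Go).
\]
It is invariant: if $B\subseteq\Iso(G)\setminus\Go$ is open and $C$ is an open
bisection, then $CBC^{-1}$ is again an open subset of $\Iso(G)\setminus\Go$. The
\emph{obstruction ideal} is $J^{\ob}=I_O$, and we put
$G_{\eff}=G|_{\Go\setminus O}$.

Joint effectiveness enters only through the next lemma.

\begin{lemma}\label{lem:compact}
Suppose that $G$ is jointly effective at $x$, and that
$L\subseteq\Iso(G)\setminus\Go$ is compact. Then $s(L)$ is not a neighbourhood
of $x$.
\end{lemma}

\begin{proof}
Suppose that $x\in N\subseteq s(L)$ with $N$ open. The set $L\cap G_x$ is finite
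and nonempty. Choose open bisections $B_1,\dots,B_n\subseteq G\setminus\Go$, one
around each of its elements. The compact set $s(L\setminus\bigcup_iB_i)$ misses
$x$, so after shrinking $N$ we may assume that it misses $N$. Now every $y\in N$
is the source of an element of $L\cap B_i$ for some $i$, and then $r(B_iy)=y$.
This contradicts joint effectiveness for the bisections $B_i\cap s^{-1}(N)$.
\end{proof}

The following proposition is the heart of the matter. It involves no exactness,
and no hypothesis at any unit other than $x$.

\begin{proposition}\label{prop:vanish}
Suppose that $G$ is jointly effective at $x$, and let $I$ be a purely
non-dynamical ideal of $C^*_r(G)$. Then $a(x)=0$ for all $a\in I$.
\end{proposition}

\begin{proof}
Otherwise some $a\in I$ has $a(x)=2$. Choose $f\in C_c(G)$ with $\|f-a\|<1$, and
let $K$ be the compact set obtained by removing $\Go$ from the closed support of
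$f$. We have $|f|>1$ near $x$, so Lemma~\ref{lem:compact} provides a unit
$y\notin s(K\cap\Iso(G))$ with $|f(y)|>1$.

The compact set $\{(r(\gamma),s(\gamma)):\gamma\in K\}$ misses $(y,y)$, so it
misses $W\times W$ for some open neighbourhood $W$ of $y$ in $\Go$. Take
$h\in C_c(W)$ with $0\le h\le1$ and $h(y)=1$. Then
$(hfh)(\gamma)=h(r(\gamma))f(\gamma)h(s(\gamma))$ vanishes off $\Go$, so
$hfh\in D$. The quotient map $q\colon C^*_r(G)\to C^*_r(G)/I$ is injective on
$D$, and hence isometric there. Since $q(a)=0$, we obtain the contradiction
\[
 1<|f(y)|\le\|hfh\|=\|q(hfh)\|=\|q(h(f-a)h)\|\le\|f-a\|<1. \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~4.12]{BCS}}]\label{thm:obstruction}
Let $G$ be a locally compact Hausdorff \'etale groupoid. Assume that $G$ is
jointly effective where it is effective, and that
$0\to J^{\ob}\to C^*_r(G)\to C^*_r(G_{\eff})\to0$ is exact. Then $J^{\ob}$
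contains every purely non-dynamical ideal $I$ of $C^*_r(G)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:vanish} gives $V_I\subseteq O$. As $G$ is exact at $O$,
Lemma~\ref{lem:sandwich}(2) gives $I\subseteq I_O$.
\end{proof}

For minimality we follow \cite[Lemma~4.13]{BCS} in using the orbit representation
of \cite[Section~5]{BCFS}. Recall that a $^*$-representation of $C_c(G)$ extends
to the full $C^*$-algebra $C^*(G)$ if it is bounded by the norm
$\sup_x\max\{\sum_{G_x}|f|,\sum_{G^x}|f|\}$.

\begin{corollary}[{\cite[Corollary~4.14]{BCS}}]\label{cor:minimal}
In the situation of Theorem~\ref{thm:obstruction}, assume also that
$C^*(G)=C^*_r(G)$. Then some purely non-dynamical ideal has the same support as
$J^{\ob}$, and $J^{\ob}$ is the smallest dynamical ideal containing every purely
non-dynamical ideal.
\end{corollary}

\begin{proof}
For $f\in C_c(G)$, let $\varepsilon(f)$ be the matrix indexed by $\Go$ whose
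$(z,y)$ entry is $\sum_{\gamma\in G^z\cap G_y}f(\gamma)$. By
\eqref{eq:operations}, $\varepsilon$ preserves products and adjoints, and by
Schur's test it is bounded by the norm just recalled. So it extends to a
representation of $C^*(G)=C^*_r(G)$ on $\ell^2(\Go)$. The diagonal acts by
multiplication operators, so $I=\ker\varepsilon$ is purely non-dynamical.

Given $x\in O$, choose an open bisection $B\subseteq\Iso(G)\setminus\Go$ with
$x\in s(B)$, and $u\in C_c(B)$ with $u(Bx)=1$. Define $d\in C_c(s(B))$ by
$d(y)=u(By)$. Then $\varepsilon(d)=\varepsilon(u)$ and $(d-u)(x)=1$, so
$x\in V_I$. With Proposition~\ref{prop:vanish} this shows that $V_I=O$, whence
$\supp(I)=G|_O=\supp(J^{\ob})$. If a dynamical ideal $I_W$ contains $I$, then
$O=V_I\subseteq W$, and so $J^{\ob}\subseteq I_W$.
Theorem~\ref{thm:obstruction} completes the proof.
\end{proof}

\begin{remark}
Proposition~\ref{prop:vanish} also restricts the triples that occur in
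Theorem~\ref{thm:triples}. If $(U,V,J)\in\T(G)$, then applying the proposition to
$J$ shows that $G|_{V\setminus U}$ is jointly effective at none of its units.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Cycles of growing length}\label{sec:cycles}
Let $X$ be the one-point compactification of the discrete space
$\bigsqcup_{n\ge1}\Z/n\Z$. Let $\Z$ act by translation on each cycle, fixing
$\infty$, and let $G$ be the transformation groupoid. It is amenable, and hence
inner-exact. Every unit other than $\infty$ is isolated and has nontrivial
isotropy, so it lies in $O$. Any finitely many nonzero integers all move every
point of each sufficiently long cycle, so $G$ is effective and jointly effective
at $\infty$. Thus Theorem~\ref{thm:obstruction} applies.

Here neither $G$ nor $G_{\eff}\cong\Z$ is effective, and no unit has trivial
isotropy. So the uniqueness theorem for effective groupoids applies to neither.
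In the proof of Proposition~\ref{prop:vanish}, the unit $y$ can be taken on a
long cycle. Its isotropy group is infinite, but it misses the one compact set
$K$ under consideration, and that is all we use.

\subsection{Exel's cross}
Let $X$ be the union of the two coordinate axes in $[-1,1]^2$, and let $\varphi$
and $\psi$ be the reflections in these axes. The transformation groupoid $G$ of
the resulting action of $(\Z/2\Z)^2$ is \cite[Example~4.8]{BCS}. It is amenable,
and it is effective at the origin because no nontrivial group element fixes a
neighbourhood of the origin pointwise.

Let $u_\varphi$ and $u_\psi$ be the canonical commuting unitaries, and put
$w=(1-u_\varphi)(1-u_\psi)$. Every point of $X$ is fixed by $\varphi$ or by
$\psi$, so $w$ lies in the purely non-dynamical ideal $\ker\varepsilon$ from the
proof of Corollary~\ref{cor:minimal}. But $w$ takes the value $1$ at the origin,
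so $w\notin J^{\ob}$. Hence effectiveness at $x$ cannot replace joint
effectiveness in Proposition~\ref{prop:vanish}, and the first assumption of
Theorem~\ref{thm:obstruction} cannot be omitted.

\end{document}
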